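\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[all]{xy}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Questions}[Theorem]{Questions}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Examples}[Theorem]{Examples}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\Z}{\mathbb Z}
\newcommand{\m}{\mathfrak m}
\newcommand{\Alg}{\mathbf{Alg}}
\newcommand{\Ainj}{\mathbb I\mathrm{nj}}
\newcommand{\Cell}{\mathrm{Cell}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator*{\colim}{colim}

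\begin{document}

\title[Algebraic injectivity and strongly clean rings]{Algebraic injectivity and Nicholson's questions on strongly clean rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 16U99, 16S10, 16E50, 18G05}

\begin{abstract}
A ring is strongly clean if each of its elements is the sum of an idempotent and a unit which commute. In 1999 Nicholson asked whether such rings are Dedekind-finite, and whether they have stable range one. We answer both questions in the negative, by showing that every ring is a pure subring of a ring all of whose matrix rings are strongly clean. Over a field, counterexamples can be taken simple and von Neumann regular.

To prove this we view strongly clean rings as algebraic injectives and study the free ones. The main step is that a faithfully flat morphism of commutative rings remains injective after any pushout in the category of all rings. For finitely generated commutative algebras over a field we determine exactly which morphisms have this property.
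\end{abstract}

\maketitle

\section{Introduction}

Many classes of rings are defined by asking that certain equations have solutions. Such a condition is one of injectivity, and a ring with chosen solutions is an \emph{algebraic injective}. The example that concerns us is the following. An element $a$ of a ring $R$ is a morphism $\Z[x]\to R$, and an extension
\begin{equation}\label{eq:intro}
\vcenter{\xymatrix{
\Z[x]\ar[d]_{\sigma}\ar[r]^-{a} & R\\
\Z[x,x^{-1}]\times\Z[x,(1-x)^{-1}]\ar@{.>}[ur]
}}
\end{equation}
along the diagonal map $\sigma$ is an idempotent $e$ which commutes with $a$ and for which $a-e$ is a unit. The rings in which such extensions always exist are the \emph{strongly clean} rings of Nicholson \cite{Nicholson1999}.

Strong cleanness is a weak form of Fitting's lemma. It holds in local rings, and in strongly $\pi$-regular rings by a result of Burgess and Menal \cite{BurgessMenal}. Rings of both kinds have stable range one, the latter by a theorem of Ara \cite{Ara}, and so are Dedekind-finite: in them $ab=1$ implies $ba=1$. Nicholson posed five questions in \cite{Nicholson1999}. Two of them are settled by the example of Wang and Chen \cite{WangChen}, which shows that semiperfect rings need not be strongly clean and that strong cleanness is not Morita invariant. A third was settled by Nielsen and \v Ster \cite{NielsenSter}, who found a unit-regular ring that is not strongly clean.

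The other two ask whether every strongly clean ring has stable range one, and whether every strongly clean ring is Dedekind-finite. To our knowledge they have remained open. The closest result that we know is due to Bergman \cite{Bergman2025}. He constructed a ring containing two strongly clean \emph{elements} that are one-sided but not two-sided inverses, and discussed how one might pass from there to a counterexample. If one drops the requirement that $e$ commute with $a$, one obtains the clean rings, and Burgess and Raphael \cite{BurgessRaphael} showed that every ring embeds in one of these.

We prove in Theorem~\ref{thm:embedding} that \emph{every ring embeds in a strongly clean ring}, so that both questions have negative answers. The embedding is functorial and pure, and all matrix rings over the larger ring are strongly clean too.

Our strategy is that by which Bourke \cite{Bourke}, building on Nikolaus \cite{Nikolaus}, proved the faithfulness conjecture for globular theories. One presents the structures of interest as algebraic injectives and builds the free ones by attaching cells. If cell attachments are monomorphisms, then each object embeds in the free structure on it. For globular sets that hypothesis is immediate. For rings it is the whole difficulty, since a pushout of an injective morphism can have the zero ring as its codomain. Cohn's embedding theorem for pushouts of rings \cite{Cohn} imposes flatness conditions on both legs, whereas we have no control over the horizontal leg of \eqref{eq:intro}. We show that none is needed when the vertical leg is a faithfully flat morphism of commutative rings.

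The paper runs as follows. Section~\ref{sect:background} states the questions and collects what we need about purity and cogenerators. In Section~\ref{sect:covers} we introduce \emph{covers}, a class of morphisms containing $\sigma$, and the associated algebraic injectives. In Section~\ref{sect:free} we prove that pushouts of covers are pure and deduce the embedding theorem. Section~\ref{sect:questions} answers Nicholson's questions, produces simple regular counterexamples, and shows that every commutative ring is the centre of a strongly clean ring. Section~\ref{sect:converse} proves a converse: for finitely generated commutative algebras over a field, covers are the only morphisms for which such an embedding theorem holds.

\section{Background on rings and modules}\label{sect:background}

Rings are associative and unital, and morphisms preserve the unit. We fix a commutative ring $K$ and write $\Alg$ for the category of $K$-algebras, which we simply call algebras. The case $K=\Z$ is that of rings.

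The category $\Alg$ is cocomplete, its monomorphisms are the injective morphisms, and its filtered colimits are computed on underlying sets. All pushouts are taken in $\Alg$, \emph{even when the algebras involved are commutative}. A left module structure on a $K$-module $W$ is a morphism into $\End_K(W)$. Hence a left module over a pushout $R\sqcup_C D$ is a $K$-module with left actions of $R$ and $D$ that agree on $C$.

\subsection{Strongly clean rings}

An element $a$ of a ring $R$ is \emph{strongly clean} if there is an idempotent $e\in R$ such that $ae=ea$ and $a-e$ is a unit. The ring is strongly clean if all of its elements are.

A ring has \emph{stable range one} if $bR+cR=R$ implies that $b+cy$ is a unit for some $y$. Such a ring is Dedekind-finite. Indeed if $ab=1$ then $bR+(1-ba)R=R$, so that some $u=b+(1-ba)y$ is a unit. Since $au=1$, the element $a$ is a unit, and so $ba=1$.

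\begin{Questions}[Nicholson \cite{Nicholson1999}]\label{questions}
Does every strongly clean ring have stable range one? Is every strongly clean ring Dedekind-finite?
\end{Questions}

\subsection{Pure morphisms}

A morphism $f:R\to S$ of algebras is \emph{pure} if each finite system of equations of one of the two forms
\begin{equation}\label{eq:systems}
\sum_i x_i\,p_{ij}=q_j\quad(1\le j\le n),\qquad\qquad \sum_i p_{ij}\,x_i=q_j\quad(1\le j\le n),
\end{equation}
with $p_{ij},q_j\in R$, has a solution in $R$ as soon as its image under $f$ has a solution in $S$.

The equation $x\cdot 0=q$ shows that pure morphisms are injective. By Cohn's criterion \cite[Theorem 4.89]{Lam}, $f$ is pure just when the maps $M\to M\otimes_R S$ and $N\to S\otimes_R N$ are injective for all right modules $M$ and all left modules $N$.

\begin{Lemma}\label{lem:pure}
\begin{enumerate}
\item If $g\circ f$ is pure then so is $f$.
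\item Pure morphisms are closed under transfinite composition.
\item If $M_n(f):M_n(R)\to M_n(S)$ is pure then so is $f$.
\end{enumerate}
\end{Lemma}
\begin{proof}
For (1), apply $g$ to a solution. Closure under binary composition is clear. A finite system that is solvable in the colimit of a chain is solvable at some stage, so (2) follows by transfinite induction. For (3), regard the coefficients of a system, and its solution in $S$, as scalar matrices. There is then a solution in $M_n(R)$, and its $(1,1)$-entries solve the original system.
\end{proof}

\subsection{Injective cogenerators}

We write $M^*=\Hom_\Z(M,\mathbb Q/\Z)$. This construction exchanges left and right modules, and the canonical map $M\to M^{**}$ is injective. For modules $M,N$ over a commutative ring $A$ there is a natural $A$-linear isomorphism
\begin{equation}\label{eq:adjunction}
\Hom_A(M,N^*)\cong(M\otimes_A N)^*.
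\end{equation}
If $N$ is faithfully flat then the right side is an exact and faithful functor of $M$. In that case $N^*$ is an \emph{injective cogenerator}: it is injective, and every $A$-module embeds in a power of it. In particular $A^*$ is an injective cogenerator.

The next lemma is an instance of the absorption argument associated with Eilenberg and Pe\l czy\'nski.

\begin{Lemma}\label{lem:swindle}
If $E$ and $E'$ are injective cogenerators then $E^I\cong (E')^I$ for some infinite set $I$.
\end{Lemma}
\begin{proof}
Choose $I$ infinite and so large that $E$ embeds in $Y=(E')^I$ and $E'$ embeds in $X=E^I$. By injectivity both embeddings split. Taking $I$-th powers and using $I\times I\cong I$, we obtain $Y\cong X\oplus Z$ and $X\cong Y\oplus Z'$ for some modules $Z,Z'$. Since $X\cong X\oplus X$ we have
\[
Y\cong X\oplus X\oplus Z\cong X\oplus Y.
\]
By symmetry $X\cong X\oplus Y$.
\end{proof}

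\section{Covers and their algebraic injectives}\label{sect:covers}

\subsection{Algebraic injectivity}

Let $\J=(\alpha_i:A_i\to B_i)_{i\in J}$ be a family of morphisms of $\Alg$, indexed by a set. An algebra $S$ is \emph{$\J$-injective} if each $f:A_i\to S$ extends along $\alpha_i$. An \emph{algebraic $\J$-injective} \cite{Garner,Nikolaus,Bourke} is an algebra with a chosen extension for each pair $(i,f)$. These form a category $\Ainj(\J)$, whose morphisms are the algebra morphisms that preserve the choices. We write $V:\Ainj(\J)\to\Alg$ for the forgetful functor.

\begin{Example}\label{ex:sigma}
Consider the diagonal morphism
\[
\sigma:K[x]\longrightarrow K[x,x^{-1}]\times K[x,(1-x)^{-1}].
\]
The isomorphism $K[x,e]/(e^2-e)\cong K[x]\times K[x]$ with $e\mapsto(0,1)$ sends $x-e$ to $(x,x-1)$. The codomain of $\sigma$ is therefore obtained from $K[x,e]/(e^2-e)$ by inverting $x-e$.

If $a$ and $e$ commute and $a-e$ is a unit, then $(a-e)^{-1}$ commutes with both. So the extensions of $a:K[x]\to S$ along $\sigma$ correspond to the idempotents witnessing that $a$ is strongly clean. Thus the $\sigma$-injective algebras are the strongly clean ones.
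\end{Example}

\subsection{Covers}

\begin{Definition}
A \emph{cover} is a morphism $A\to B$ of commutative algebras for which there exists a $B$-module that is faithfully flat over $A$.

A \emph{central cover} is a morphism of the form $C\to C\otimes_A B$, where $A\to B$ is a cover and $C$ is an algebra equipped with a morphism from $A$ to its centre. We call it \emph{finitely presented} if $A$, $B$ and $C$ are finitely presented algebras.
\end{Definition}

Each faithfully flat morphism of commutative algebras is a cover, as witnessed by the module $B$. Each cover is a central cover, on taking $C=A$.

\begin{Examples}\label{ex:covers}
\begin{enumerate}
\item The morphism $\sigma$ is flat. It is faithfully flat because no prime ideal contains both $x$ and $1-x$. So it is a cover.
\item Let $C=K[x]\langle y_1,\dots,y_r\rangle$ be the free $K[x]$-algebra on $r$ generators. A morphism $C\to S$ is an element $a$ together with elements $b_1,\dots,b_r$, each commuting with $a$. An extension along the central cover induced by $\sigma$ is an idempotent $e$ which commutes with $a,b_1,\dots,b_r$ and for which $a-e$ is a unit.
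\item The morphism $K[x]\to K[x,u,u^{-1},(x-u)^{-1}]$ is flat with nonzero fibres, and so is a cover. Its injectives are the algebras in which each element is a sum of two commuting units.
\end{enumerate}
\end{Examples}

To treat matrices we use the left adjoint $L_n$ of the functor $M_n:\Alg\to\Alg$, studied by Bergman in \cite{Bergman1974}. A presentation of $L_nC$ is obtained from one of $C$ by replacing each generator with an $n\times n$ matrix of generators and reading each relation entrywise. In particular $L_n$ preserves finite presentability. By adjointness, $S$ is $L_n\gamma$-injective just when $M_n(S)$ is $\gamma$-injective.

\begin{Definition}
We write $\I$ for the family of morphisms $L_n\gamma$, where $n\geq1$ and $\gamma$ runs through a set of representatives for the isomorphism classes of finitely presented central covers.
\end{Definition}

\section{Free algebraic injectives and purity}\label{sect:free}

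Given a family $\J$, let $\Cell(\J)$ be the class of transfinite composites of pushouts of coproducts of its members. A pushout of a coproduct can be formed one summand at a time. So each morphism of $\Cell(\J)$ is a transfinite composite of pushouts of single members of $\J$.

We use the following result, which is Proposition 4.1 and Theorem 4.3 of \cite{Bourke} applied to $\Alg$. The construction originates in \cite{Nikolaus}.

\begin{Theorem}[Nikolaus, Bourke]\label{thm:NB}
Suppose that the members of $\J$ have finitely presented domains, and that $\Cell(\J)$ consists of monomorphisms. Then $V:\Ainj(\J)\to\Alg$ has a faithful left adjoint $F$, and each unit component $R\to VFR$ belongs to $\Cell(\J)$.
\end{Theorem}

We recall the construction, as we shall refer to it. One sets $R_0=R$ and forms $R_n\to R_{n+1}$ by pushing out one copy of $\alpha_i$ for each $f:A_i\to R_n$ that does not factor through $R_{n-1}$. When $n=0$ all $f$ are used. Then $VFR$ is the union of the chain
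\begin{equation}\label{eq:chain}
R=R_0\longrightarrow R_1\longrightarrow R_2\longrightarrow\cdots.
\end{equation}
A morphism $A_i\to VFR$ factors uniquely through a least $R_n$, and its chosen extension is the copy of $B_i$ attached at that stage. A morphism from $R$ to an algebraic injective extends over each successive stage in exactly one way that respects the choices.

\subsection{Pushouts of covers}

Our task is to verify the hypothesis on $\Cell(\I)$. We do so by constructing enough modules over the pushouts.

\begin{Proposition}\label{prop:modules}
Let $C\to C\otimes_AB$ be a central cover. There is a nonempty set $I$ such that, for each right $C$-module $M$, the left action of $C$ on $(M^*)^I$ extends to an action of $C\otimes_AB$.
\end{Proposition}
\begin{proof}
Let $N$ be a $B$-module that is faithfully flat over $A$. Both $A^*$ and $N^*$ are injective cogenerators for $A$-modules, so Lemma~\ref{lem:swindle} provides an $A$-linear isomorphism $(A^*)^I\cong(N^*)^I$. Together with \eqref{eq:adjunction} it gives isomorphisms
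\begin{equation}\label{eq:key}
(M^*)^I\cong\Hom_A\bigl(M,(A^*)^I\bigr)\cong\Hom_A\bigl(M,(N^*)^I\bigr),
\end{equation}
natural in the $A$-module $M$.

Now let $M$ be a right $C$-module. Since $A$ is central in $C$, the elements of $C$ act on $M$ by $A$-linear maps. Precomposition thus makes each term of \eqref{eq:key} a left $C$-module, and by naturality the isomorphisms are $C$-linear.

Since $B$ is commutative, its elements act on $(N^*)^I$ by $A$-linear maps. So $B$ acts on the last term of \eqref{eq:key} by postcomposition. This action commutes with that of $C$. The two agree on $A$, because the maps being acted upon are $A$-linear. They therefore combine to an action of $C\otimes_AB$, which we transport to $(M^*)^I$.
\end{proof}

The point of the proposition is that the module $(M^*)^I$ is formed without reference to $C$. If the action on $M$ comes from a larger algebra, then that algebra acts on $(M^*)^I$ as well.

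\begin{Theorem}\label{thm:pushout}
Let $\gamma:C\to D$ be a central cover and $f:C\to R$ any morphism of algebras. In the pushout
\[
\xymatrix{
C\ar[d]_{\gamma}\ar[r]^{f} & R\ar[d]^{j}\\
D\ar[r] & S
}
\]
the morphism $j$ is pure, and in particular injective.
\end{Theorem}
\begin{proof}
We first show that each left $R$-module $P$ is an $R$-submodule of a left $S$-module. View the right $R$-module $P^*$ as a $C$-module through $f$, and apply Proposition~\ref{prop:modules} to it. The left $R$-module $(P^{**})^I$ acquires an action of $D$ which agrees on $C$ with the action of $R$. It is therefore a left $S$-module. It contains $P$ by way of $P\to P^{**}$ and the diagonal.

Suppose now that the system $\sum_i x_ip_{ij}=q_j$, with coefficients in $R$, has a solution $(s_i)$ in $S$. Let $P$ be the left $R$-module with generators $w_1,\dots,w_n$ and one relation $\sum_jp_{ij}w_j=0$ for each $i$. Calculating in an $S$-module containing $P$, we find
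\[
\sum_jq_jw_j=\sum_is_i\sum_jp_{ij}w_j=0.
\]
So $\sum_j q_jw_j=0$ in $P$. By the definition of $P$, the row $(q_j)_j$ is a left $R$-linear combination of the rows $(p_{ij})_j$. That is, the system has a solution in $R$.

Passing to opposite algebras preserves pushouts and central covers. This deals with systems of the second form in \eqref{eq:systems}.
\end{proof}

\begin{Corollary}\label{cor:cell}
Each morphism of $\Cell(\I)$ is pure.
\end{Corollary}
\begin{proof}
By Lemma~\ref{lem:pure}(2) it is enough to treat the pushout $j:R\to R'$ of a single $L_n\gamma:L_nC\to L_nD$ along a morphism $L_nC\to R$. Transpose the latter to $C\to M_n(R)$ and let $T=M_n(R)\sqcup_CD$. By Theorem~\ref{thm:pushout} the morphism $M_n(R)\to T$ is pure.

The images of the matrix units identify $T$ with $M_n(T_0)$, where $T_0$ is their centraliser in $T$. They identify $M_n(R)\to T$ with $M_n(g)$ for a morphism $g:R\to T_0$, and $g$ is pure by Lemma~\ref{lem:pure}(3).

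The coprojection $D\to M_n(T_0)$ transposes to a morphism $L_nD\to T_0$ which agrees with $g$ on $L_nC$. Hence $g$ factors through $j$, and $j$ is pure by Lemma~\ref{lem:pure}(1).
\end{proof}

\subsection{The embedding theorem}

\begin{Theorem}\label{thm:embedding}
The forgetful functor $V:\Ainj(\I)\to\Alg$ has a faithful left adjoint $F$. For each algebra $R$, the algebra $S=VFR$ has the following properties.
\begin{enumerate}
\item The unit $R\to S$ is a pure embedding.
\item Each $M_n(S)$ is injective with respect to all finitely presented central covers.
\item Each $M_n(S)$ is strongly clean. Moreover the idempotent associated to a matrix $a$ can be chosen to commute with any given finite set of matrices that commute with $a$.
\item The cardinality of $S$ is at most $\max(|R|,|K|,\aleph_0)$.
\end{enumerate}
\end{Theorem}
\begin{proof}
The members of $\I$ have finitely presented domains, and $\Cell(\I)$ consists of pure morphisms by Corollary~\ref{cor:cell}. So Theorem~\ref{thm:NB} applies, and gives the left adjoint together with (1). Part (2) restates that $S$ is $\I$-injective, and (3) follows from it by Examples~\ref{ex:covers}(2).

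For (4), call the stated cardinal $\lambda$. The family $\I$ has at most $\lambda$ members, and their domains and codomains are finitely generated. By induction, each step of \eqref{eq:chain} adjoins at most $\lambda$ generators.
\end{proof}

By purity, an element of $R$ that has a left or right inverse in $S$ already has one in $R$. Likewise $HS\cap R=H$ for each right ideal $H$ of $R$, and similarly on the left.

\section{Strongly clean rings and Nicholson's questions}\label{sect:questions}

\begin{Theorem}[Nicholson's questions]\label{thm:nicholson}
There is a countable ring $S$ such that $M_n(S)$ is strongly clean for all $n$, but $S$ is not Dedekind-finite and does not have stable range one.
\end{Theorem}
\begin{proof}
Take $K=\Z$ and $R=\Z\langle a,b\rangle/(ab-1)$. The backward and forward shifts on $\Z^{(\mathbb N)}$ show that $ba\neq1$ in $R$. Let $S=VFR$ be as in Theorem~\ref{thm:embedding}. Since $R\to S$ is injective, we have $ab=1\neq ba$ in $S$. So $S$ is not Dedekind-finite, and hence does not have stable range one.
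\end{proof}

Recall that a ring is \emph{von Neumann regular} if each equation $aya=a$ has a solution $y$. If we give up purity then, over a field, we can also arrange regularity and simplicity.

\begin{Theorem}\label{thm:simple}
Each nonzero algebra $R$ over a field $k$ embeds in a simple, von Neumann regular, strongly clean $k$-algebra $S$ such that $S\cong S\oplus S$ as right $S$-modules.
\end{Theorem}
\begin{proof}
Take $K=k$, and let $I$ be the set provided by Proposition~\ref{prop:modules} for the cover $\sigma$. Given a nonzero algebra $T$, consider the left $T$-module $W=(T^*)^I$. It is faithful, since $(t\varphi)(1)=\varphi(t)$ for $t\in T$ and $\varphi\in T^*$. Choose an infinite cardinal $\kappa\geq\dim_kW$, and let $W^{(\kappa)}$ be the direct sum of $\kappa$ copies of $W$. We obtain an embedding
\[
T\longrightarrow T'=\End_k(W^{(\kappa)}),
\]
about which we make three observations.

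First, for each $a\in T$ the action of $k[x]$ on $W$ through $a$ extends along $\sigma$, by Proposition~\ref{prop:modules}. The same is then true of $W^{(\kappa)}$. So $a$ is strongly clean in $T'$.

Second, a nonzero $a\in T$ has rank $\kappa$ on the $\kappa$-dimensional space $W^{(\kappa)}$. So $paq=1$ for some $p,q\in T'$.

Third, $T'$ is the endomorphism ring of an infinite-dimensional vector space. So it is regular, and it contains elements $p_1,p_2,q_1,q_2$ with $p_iq_j=\delta_{ij}$ and $q_1p_1+q_2p_2=1$.

The union $S$ of the chain $R\to R'\to R''\to\cdots$ is strongly clean by the first observation and simple by the second. By the third it is regular and satisfies $S\cong S\oplus S$.
\end{proof}

This algebra is isomorphic to each of its matrix rings, and is not Dedekind-finite. In particular a regular strongly clean ring need not be unit-regular. Together with \cite{NielsenSter}, this shows that neither property implies the other among regular rings.

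Burgess and Raphael \cite{BurgessRaphael} observed that the centre of a clean ring need not be clean. By adding one further operation to our algebraic injectives, we find that even strong cleanness places no restriction on the centre.

\begin{Theorem}\label{thm:centre}
Each commutative ring $K$ is the centre of a ring all of whose matrix rings are strongly clean.
\end{Theorem}
\begin{proof}
Let $\J$ consist of $\I$ and the inclusion $K[z]\to K\langle z,y\rangle$. A pushout of the latter has the form $R\to R\langle y\rangle$, where $R\langle y\rangle$ is the coproduct of $R$ and $K[y]$. This morphism has a retraction, and so is pure. Hence $\Cell(\J)$ consists of pure morphisms and Theorem~\ref{thm:NB} applies.

Let $S=\bigcup_nR_n$ be the free algebraic $\J$-injective on $R_0=K$. It is $\I$-injective, so its matrix rings are strongly clean. Its centre contains $K$.

Let $c$ be central in $S$, and let $n$ be least with $c\in R_n$. One of the cells attached to $R_n$ is the copy of $K[z]\to K\langle z,y\rangle$ indexed by $z\mapsto c$. Attaching this cell first, we factor the inclusion of $R_n$ as $R_n\to R_n\langle y\rangle\to S$. The second morphism lies in $\Cell(\J)$, so it is injective, and therefore $cy=yc$ in $R_n\langle y\rangle$.

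The part of $R_n\langle y\rangle$ of degree one in $y$ is $R_n\otimes_KR_n$, and the equation says that $c\otimes1=1\otimes c$. Writing $\bar c$ for the class of $c$ in the $K$-module $N=R_n/K$, we get $\bar c\otimes1=0$ in $N\otimes_KR_n$. As $K\to R_n$ is pure, $\bar c=0$. Thus $c\in K$.
\end{proof}

\begin{Remark}
In our counterexamples the failure of stable range one comes from that of Dedekind-finiteness. We do not know whether a Dedekind-finite strongly clean ring must have stable range one.
\end{Remark}

\section{A characterisation of covers}\label{sect:converse}

In this section $K=k$ is a field. We begin with two examples which show that the hypotheses of Theorem~\ref{thm:pushout} cannot be relaxed in the obvious ways.

\begin{Examples}
\begin{enumerate}
\item The diagonal inclusion $k\times k\to M_2(k)$ makes $M_2(k)$ a free module on each side. Its pushout along a projection $k\times k\to k$ is the zero algebra, since a diagonal matrix unit is killed. So faithful flatness alone does not suffice when the codomain is noncommutative.
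\item The morphism $k[\varepsilon]/(\varepsilon^2)\to k[y,z]/(y^2,z^2)$ with $\varepsilon\mapsto yz$ splits as a map of modules, and so is pure. Push it out along the morphism to $M_2(k)$ with $\varepsilon\mapsto e_{12}$. In the pushout we have $\varepsilon\eta+\eta\varepsilon=1$, where $\eta=e_{21}$. Since $y\varepsilon=0$ we get $y=y\eta\varepsilon$. Then $\varepsilon=yz=y\eta\varepsilon z=0$, whence $1=0$. So purity does not suffice, even between commutative algebras.
\end{enumerate}
\end{Examples}

In fact covers are exactly the right class, and they are detected by matrix algebras.

\begin{Theorem}\label{thm:converse}
Let $\alpha:A\to B$ be a morphism of commutative $k$-algebras with $A$ finitely generated. The following are equivalent.
\begin{enumerate}
\item $\alpha$ is a cover.
\item Each pushout of $\alpha$ in $\Alg$ is pure.
\item Each $k$-algebra embeds in an $\alpha$-injective $k$-algebra.
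\item For each $d\geq1$ and each morphism $A\to M_d(k)$, the algebra $M_d(k)\sqcup_AB$ is nonzero.
\end{enumerate}
\end{Theorem}
\begin{proof}
Theorem~\ref{thm:pushout} shows that (1) implies (2). Since $A$ is finitely presented, (2) implies (3) by Lemma~\ref{lem:pure}(2) and Theorem~\ref{thm:NB}. If $M_d(k)$ embeds in an $\alpha$-injective algebra $S$, then $M_d(k)\sqcup_AB$ admits a morphism to the nonzero algebra $S$. So (3) implies (4).

Assume (4) and fix a maximal ideal $\m$ of $A$. For $n\geq1$ the module $A/\m^n$ is finite-dimensional, so that $E_n=\End_k(A/\m^n)$ is a matrix algebra receiving a morphism from $A$. The pushout $T_n=E_n\sqcup_AB$ is nonzero. Like every left $E_n$-module, it is a direct sum of copies of $A/\m^n$. Under left multiplication, $T_n$ is thus a $B$-module whose underlying $A$-module is a nonzero free $A/\m^n$-module.

Consider the $B$-module
\[
P=\prod_nT_n\Big/\bigoplus_nT_n=\colim_l\prod_{n\geq l}T_n.
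\]
Each $\m^j$ is finitely generated, so reduction modulo $\m^j$ commutes with products, and
\[
P/\m^jP\cong\colim_{l\geq j}\ \prod_{n\geq l}T_n/\m^jT_n.
\]
The factors on the right are nonzero free $A/\m^j$-modules. Over a noetherian ring, flat modules are closed under products \cite[Theorem 4.47]{Lam} and under filtered colimits. So $P/\m^jP$ is flat over $A/\m^j$, and it is nonzero.

We now use the following fact \cite[Tag 0912]{Stacks}. If $A$ is noetherian and $(P_j)$ is an inverse system with surjective transition maps, in which $P_j$ is a flat $A/\m^j$-module, then $\lim_j P_j$ is flat over $A$. It follows that the $B$-module $N_\m=\lim_jP/\m^jP$ is flat over $A$. It surjects onto $P/\m P$, so that $\m N_\m\neq N_\m$.

The direct sum of the $N_\m$ over all maximal ideals is therefore a $B$-module that is faithfully flat over $A$. This proves (1).
\end{proof}

\end{document}
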